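\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry,amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[round]{natbib}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cX}{\mathcal X}
\newcommand{\cK}{\mathcal K}
\newcommand{\cB}{\mathcal B}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}

\title{Cross-Sectional Content of Household Efficiency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pareto efficiency within the household is tested through two rank conditions: responses to distribution factors are proportional, and the Slutsky matrix is symmetric up to a term of rank one.
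Both describe a single household.
We determine what remains of them when only cross-sectional demand distributions are observed and heterogeneity is unrestricted.
Nothing remains.
Every smooth family of positive budget-share densities is generated, near any prices, income and distribution factors, by efficient couples with Cobb--Douglas preferences.
At fixed prices, efficient couples generate it on any compact range of incomes and distribution factors.
Efficiency regains local content when responses to distribution factors are bounded.
We characterize that content by a family of linear inequalities, which is necessary and, when strict, locally sufficient, for any number of goods and factors.
\end{abstract}

{\small\textbf{Keywords---} collective model, distribution factors, unobserved heterogeneity, continuity equation}

\section{Introduction}

Efficiency is the organizing hypothesis of modern family economics.
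The collective model of \citet{chiappori1988} allows the members of a household to disagree, and asks only that their joint decision be Pareto efficient.
Estimates of inequality within families rest on this hypothesis, so it matters whether data can refute it.

For one household with a known demand function, the answer is well understood.
Let $p$ be prices and $y$ income.
Let $z$ be a vector of distribution factors, which affect bargaining power but neither tastes nor the budget.
The budget shares of an efficient couple have the form
\begin{equation}\label{eq:form}
w(p,y,z)=\gamma\big(p,y,\lambda(p,y,z)\big),
\end{equation}
where the scalar $\lambda$ is the Pareto weight.
Hence
\[
D_z w=(\partial_\lambda\gamma)(\nabla_z\lambda)'
\]
has rank at most one.
This is the proportionality condition of \citet{bbc2009}.
Likewise, the Slutsky matrix is the sum of a symmetric negative semidefinite matrix and a matrix of rank at most one \citep{bc1998}.
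These conditions are also locally sufficient under regularity assumptions \citep{ce2006,bbc2009}.

In practice each household is seen once, and the conditions are checked on an estimated demand system, as in \citet{bc1998}, \citet{bobonis2009} and \citet{al2014}.
An average of rank-one matrices can have any rank, so such tests also depend on assumptions about heterogeneity.
The data, however, contain the whole conditional distribution of demand.
Does efficiency restrict that distribution when nothing is assumed about how households differ?

For a single decision maker, the corresponding restrictions do survive.
\citet{hn2016} show that with two goods every quantile of demand obeys the Slutsky condition, and that this characterizes rationality.
\citet{dhn2016} obtain quantile inequalities for many goods.
To our knowledge, neither a counterpart of these restrictions nor a proof that none exists has been available for the collective model.

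This paper settles the question.
Once the household has a second member, no local restriction is left, whether an equality or an inequality.
Any smooth family of positive share densities is reproduced exactly, near any $(p,y,z)$, by egoistic Cobb--Douglas couples whose weights respond to each factor in a direction chosen in advance.
Without price variation, which is the setting of the proportionality test, efficient couples reproduce the data on any compact range of $(y,z)$.
The restriction to a neighborhood in prices cannot be dropped, because revealed preference inequalities bind across distant budgets.

We then ask what must be assumed to make the proportionality condition testable.
Suppose that responses to distribution factors are bounded, possibly with known signs.
We derive linear inequalities for the derivatives of the share distribution, and prove that their strict form is sufficient for local rationalization.
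One consequence is a sharp exchange rate.
With $d+1$ goods and $K$ factors, any population can be imitated locally by an efficient one if its responses may be larger by any factor above $\min(d,K)$.

The main technical step turns a flow of probability into a population whose members each move along a single line.
The data fix the flow only up to a divergence-free field.
We use this freedom to place the mean response in the convex hull of the admissible rank-one matrices.
We then split the population into finitely many groups, each carrying one direction of the flow.
Within a group, households keep their quantile rank on their line, and the two ends of the line are the tastes of the two spouses.

\bigskip
\noindent\textbf{Related literature.}
\citet{cdv2007} give revealed preference tests for one collective household, and Remark \ref{rem:global} adapts an example of theirs.
\citet{dfl2018} question the power of the usual distribution factor tests.
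\citet{ck2017}, \citet{dlp2021} and \citet{hubner2023} identify collective models with unobserved heterogeneity under restrictions on how it enters.
For single consumers, \citet{ks2018} test rationality on finitely many budgets with unrestricted heterogeneity.

Transporting densities by solving a divergence equation goes back to \citet{moser1965} and \citet{dm1990}.
\citet{kono2025} adds a divergence-free field to such a transport in order to prescribe the mean response while preserving the marginals, and concludes that average Slutsky symmetry is untestable.
We use that device in Lemma \ref{lem:flux}, together with the duality for bounded flows of \citet{strang1983}.
A condition on the mean response does not suffice here, since the rank condition must hold for every household.
Choosing one point from each household's Pareto set is a selection problem in the sense of \citet{artstein1983}, with the added requirement that the selection be smooth in the covariates.

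\section{Setup and Results}

\subsection{Setup}

There are goods $0,1,\dots,d$ with $d\ge1$, and good $0$ is the numeraire.
The covariates $x=(p,y,z)$ range over an open set $\cX\subset\R^d_{++}\times\R_{++}\times\R^K$.
We record demand by the budget shares of goods $1,\dots,d$, which lie in
\[
\Delta\coloneqq\Big\{w\in\R^d_{++}:\ \sum_{i=1}^d w_i<1\Big\}.
\]
Write $\hat w\coloneqq(1-\sum_i w_i,\,w)$ for the full share vector.

An allocation $(q^1,q^2,Q)$ consists of two private bundles and a public bundle, and the household buys their sum.
A \emph{collective household} consists of concave nondecreasing utility functions $U^1,U^2$ on allocations and a smooth weight $\lambda(x)\in(0,1)$.
It maximizes $\lambda U^1+(1-\lambda)U^2$ on the budget set.
We require that the maximizer be unique and exhaust the budget, and that the resulting shares $\gamma(p,y,\lambda)$ be continuously differentiable in $\lambda$.
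The shares then satisfy (\ref{eq:form}).

\begin{example}\label{ex:cd}
Given $\alpha,\beta\in\Delta$, let $U^1=\sum_i\hat\alpha_i\log q^1_i$ and $U^2=\sum_i\hat\beta_i\log q^2_i$.
Member 1 spends $\lambda y$ and member 2 spends $(1-\lambda)y$, so
\[
w(x)=\lambda(x)\alpha+(1-\lambda(x))\beta .
\]
We call this household a \emph{Cobb--Douglas couple}.
Its members are egoistic and all its consumption is private.
\end{example}

A \emph{collective population} is a random collective household whose law does not depend on $x$.
The analyst knows the density $f_x$ of budget shares at each $x$, but nothing about their joint law across different values of $x$.
A population \emph{generates} the family $(f_x)$ on a set $S$ if $w(x)$ has density $f_x$ for every $x\in S$.
The family is \emph{regular} if it satisfies Assumption \ref{ass:reg}: the densities are smooth and positive on a common convex support $\bar\Omega\subset\Delta$.

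\subsection{Main Result}

Regularity has no behavioral content.
A regular family may come from inefficient couples, from larger households, or from no optimization at all.
The next theorem shows that it could equally have come from efficient couples.
We write $\osc$ for the supremum of a function minus its infimum.
All proofs are in Appendix \ref{app:proofs}.

\begin{theorem}\label{thm:main}
Let $(f_x)_{x\in\cX}$ be regular.
\begin{enumerate}[(i)]
\item Fix $x_0\in\cX$ and a sign for each distribution factor.
A population of Cobb--Douglas couples generates the family on a neighborhood of $x_0$, and each couple's weight is weakly monotone in each factor with the given sign.
\item Let $S\subset\cX$ be compact, with $p$ constant on $S$.
A collective population generates the family on $S$.
Its utility functions are smooth, strictly increasing and strictly concave in $(q^1,q^2)$.
\item Let $S\subset\cX$ be open.
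Suppose that some continuous positive density $g$ on $\bar\Omega$ satisfies
\[
\sup_{x\in S}\ \osc_{\bar\Omega}(f_x/g)<1 .
\]
Then a population of Cobb--Douglas couples generates the family on $S$.
\end{enumerate}
\end{theorem}

Part (i) excludes every local restriction, even for the narrow model of Example \ref{ex:cd}.
Part (ii) places no limit on how much the distribution changes with income and the factors.
It uses preferences with externalities, which the collective model permits.
Part (iii) allows any range of prices and puts no bound on the derivatives of $f_x$.
It applies, for instance, whenever $0.51\le f_x/g\le1.49$ on $S$.

\begin{remark}\label{rem:global}
If $d\ge2$, the hypothesis of part (iii) cannot simply be removed.
For $s=0,1,2$, let budget $s$ have income $1$, price $4$ for good $s$ and price $1$ for all other goods, before normalization.
Then every collective population satisfies
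\begin{equation}\label{eq:global}
\sum_{s=0}^2\Pr\big(\hat w_s>14/15\text{ at budget }s\big)\le2 .
\end{equation}
Indeed, suppose that all three events occur for one household.
The bundle it buys at budget $t$ costs at most $\hat w_t/4+4(1-\hat w_t)<1/2$ at the prices of any other budget.
So at budget $s$ the sum of the other two allocations is strictly affordable.
Some member therefore strictly prefers allocation $s$ to that sum, and hence to each of the other two allocations.
Each of the three allocations is thus the unique favorite of some member, which is impossible with two members.
Regular families that are concentrated enough violate (\ref{eq:global}).
\end{remark}

\subsection{Practical Implications}

\noindent\textbf{Testability of efficiency.}
Suppose that each household is sampled once, with covariates in a set on which Theorem \ref{thm:main} applies.
Then the data have the same law as under some collective population.
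The power of any test of efficiency is therefore at most its size.
In particular, at fixed prices, a rejection of proportionality is a rejection of the maintained assumptions on heterogeneity jointly with efficiency, and never of efficiency alone.
The same data also cannot show that a household has more than two decision makers.

Panel data change this conclusion, since they can reveal $D_zw$ for individual households.
Data on who consumes which goods are also outside the scope of the theorem.

\bigskip
\noindent\textbf{Adding bounds on responses.}
Fix the budget and write $f_z$ for the share density.
Let $A\subset\R^K$ be a compact convex set that contains $0$ and has nonempty interior.
We call a household \emph{$A$-bounded} on a set of values of $z$ if
\[
|\partial_\lambda\gamma|\,\nabla_z\lambda\in A
\]
on that set, where $|\cdot|$ is the Euclidean norm.
If $A$ is the ball of radius $L$ about the origin, this says that $\|D_zw\|_{\mathrm{op}}\le L$.
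If $A=[0,L]^K$, it says that each factor moves shares at speed at most $L$ and, whenever it moves them, favors member 1.

For $\kappa>0$, consider the condition
\begin{equation}\label{eq:C}\tag{C$_\kappa$}
\sum_{k=1}^K\frac{\partial}{\partial z_k}\int\varphi_k\,f_z\,dw
\ \le\
\kappa\int\max_{a\in A}\Big|\sum_{k=1}^Ka_k\nabla\varphi_k\Big|\,f_z\,dw
\quad\text{for all }\varphi\in C^\infty(\R^d;\R^K).
\end{equation}
For each $\varphi$ this is a linear inequality in observable quantities.

\begin{theorem}\label{thm:bounds}
Let $(f_z)$ be regular.
\begin{enumerate}[(i)]
\item If an $A$-bounded collective population generates the family near $z_0$, then {\rm(C$_1$)} holds at $z_0$.
\item If {\rm(\ref{eq:C})} holds at $z_0$ for some $\kappa<1$, then an $A$-bounded population of Cobb--Douglas couples generates the family on a neighborhood of $z_0$.
\end{enumerate}
\end{theorem}

Thus, apart from the boundary case, these inequalities exhaust the local content of efficiency under the bound.

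To interpret them, let $A$ be the ball of radius $L$, and let $\|\cdot\|_*$ denote the sum of the singular values of a matrix.
Linear test functions give
\begin{equation}\label{eq:nuclear}
\big\|D_z\E[w]\big\|_*\le L .
\end{equation}
The bound alone would give only $\|D_z\E[w]\|_{\mathrm{op}}\le L$.
For example, suppose that two factors raise the mean shares of two different goods, each at rate $b$.
The bound alone requires $b\le L$, while efficiency requires $2b\le L$.

Now let $r\coloneqq\min(d,K)$, and suppose that a regular family is generated by any population with $\|D_zw\|_{\mathrm{op}}\le L$, efficient or not.
Let $\nabla\varphi$ be the matrix with columns $\nabla\varphi_k$.
The left side of (\ref{eq:C}) is at most
\[
L\int\|\nabla\varphi\|_*f_z\ \le\ rL\int\|\nabla\varphi\|_{\mathrm{op}}f_z .
\]
By Theorem \ref{thm:bounds}, an efficient population with any bound $L'>rL$ generates the same family locally.

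The factor $r$ is sharp.
Let $\omega$ be uniform on $\Omega$, let $\chi\in C_c^\infty(\Omega)$ take values in $[0,1]$, and set
\[
w(z)=\omega+L\chi(\omega)(z_1,\dots,z_r,0,\dots,0).
\]
For small $z$ this generates a regular family, and $\|D_zw\|_{\mathrm{op}}\le L$.
The left side of (\ref{eq:nuclear}) equals $rL\,\E[\chi(\omega)]$, which can be arbitrarily close to $rL$.

\section{Construction of Collective Populations}

Steps 1 and 2 give the local construction behind Theorem \ref{thm:bounds}(ii) and Theorem \ref{thm:main}(i).
Step 3 handles large changes in the covariates.

The shares of a Cobb--Douglas couple depend on the covariates only through its weight.
In the first two steps we may therefore treat $x\in\R^J$ as an abstract parameter, standing either for $z$ or for $(p,y,z)$.
Accordingly $A\subset\R^J$, and we assume that (\ref{eq:C}) holds at $x_0$, with $x$ in place of $z$ and with $\kappa<1$.
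Write $f\coloneqq f_{x_0}$ and
\[
\cK\coloneqq\operatorname{conv}\{ua':\ u\in\R^d,\ |u|=1,\ a\in A\}\subset\R^{d\times J}.
\]
This set is compact, convex and symmetric, and $0$ is an interior point.
Its support function is the norm $N(M)\coloneqq\max_{a\in A}|Ma|$.

\bigskip
\noindent\textbf{Step 1.}
We first find a flux that carries $f$ to $f_x$ and whose mean velocity lies inside $\cK$.

\begin{lemma}\label{lem:flux}
There are $\kappa_1<1$ and a smooth map $\Phi(w,x)\in\R^d$, defined for $w\in\bar\Omega$, such that
\begin{enumerate}
\item $\Phi=0$ when $w\in\partial\Omega$ or $x=x_0$;
\item $f_x=f-\dv_w\Phi(\cdot,x)$;
\item $F(w)\coloneqq D_x\Phi(w,x_0)\in\kappa_1f(w)\cK$ for all $w\in\bar\Omega$.
\end{enumerate}
\end{lemma}

Households that simply followed this flux would respond through the matrix $F/f$, which need not have rank one.

\bigskip
\noindent\textbf{Step 2.}
We therefore divide the flux among groups that each move in one direction.
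A \emph{group} on a neighborhood $S$ of $x_0$ consists of a unit vector $u$, a smooth positive function $m$ on $\bar\Omega$, and a smooth scalar function $G$ on $\bar\Omega\times S$.
We require that $G=0$ when $w\in\partial\Omega$ or $x=x_0$, and that
\[
m_x\coloneqq m-u\cdot\nabla_wG(\cdot,x)>0\quad\text{on }\bar\Omega\text{ for all }x\in S.
\]

\begin{lemma}\label{lem:split}
On some neighborhood $S$ of $x_0$ there are finitely many groups $(u_j,m_j,G_j)$ such that
\[
\sum_jm_{j,x}=f_x
\qquad\text{and}\qquad
\frac{\nabla_xG_j}{m_{j,x}}\in A\ \text{ on }\bar\Omega\times S\text{ for every }j.
\]
\end{lemma}

The first identity is exact on $S$, and not only to first order at $x_0$.
Each group is a population of couples.

\begin{lemma}\label{lem:lines}
For every group there is a population of Cobb--Douglas couples such that $w(x)$ has density $m_x/\int m$ and
\[
|\alpha-\beta|\,\nabla_x\lambda(x)=\frac{\nabla_xG}{m_x}\big(w(x),x\big)\qquad\text{for all }x\in S .
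\]
\end{lemma}

\bigskip
\noindent\textbf{Step 3.}
When $f_x$ changes a great deal, one segment per household may not be enough.
We let the Pareto set of a household pass through several random points.

Let $\omega=(\omega_1,\dots,\omega_n)$ consist of independent points of $\Omega$ with bounded densities $g_1,\dots,g_n$.
Fix smooth functions $\ell_1,\dots,\ell_n\ge0$ on $[0,1]$ with sum $1$, such that $\ell_i=1$ on some open interval $I_i$.
The curve
\[
\Gamma(t)\coloneqq\sum_i\ell_i(t)\,\omega_i
\]
stays in $\Omega$ by convexity, and it rests at $\omega_i$ for $t\in I_i$.

\begin{lemma}\label{lem:select}
There is a bounded density $h$ on $\Omega$, depending only on $(g_i)$ and $(\ell_i)$, with the following property.
Let $\varepsilon\in(0,1)$, and let $\pi_i(x,\omega)\ge0$ be measurable functions that are smooth in $x$ and have sum $1$.
Then there is a random smooth function $\lambda(x)\in(0,1)$ such that $\Gamma(\lambda(x))$ has density
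\[
\varepsilon h(w)+(1-\varepsilon)\sum_i\E[\pi_i(x,\omega)\mid\omega_i=w]\,g_i(w).
\]
\end{lemma}

The term $\varepsilon h$ is the price of moving smoothly from one point to the next.
It does not depend on $x$, so it can be subtracted from the target in advance.
Finally, any such curve describes the efficient choices of some household.

\begin{lemma}\label{lem:utility}
Fix prices $p$ and a smooth curve $\Gamma:[0,1]\to\Delta$.
There are utility functions $U^1,U^2$, smooth, strictly increasing and strictly concave in $(q^1,q^2)\gg0$, such that $\gamma(p,y,\lambda)=\Gamma(\lambda)$ for all $y>0$ and $\lambda\in(0,1)$.
\end{lemma}

\section{Conclusion}

The rank conditions of the collective model leave no trace in regular cross-sectional demand distributions when heterogeneity is unrestricted.
This holds locally in all covariates, and on any compact range of incomes and distribution factors when prices are fixed.
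If responses to the factors are bounded, the local content of efficiency is given by the inequalities of Theorem \ref{thm:bounds}.
We have not characterized the restrictions, such as (\ref{eq:global}), that arise across distant budgets.
That problem, and inference based on Theorem \ref{thm:bounds}, are natural next steps.

\appendix

\section{Preliminaries}

We use one published result.
It is Theorem 2 of \citet{dm1990}.
See \citet[Chapter 9]{cdk2012} for the linearity of the solution and its independence of the smoothness index.
For $d=1$ it amounts to integration.

\begin{theorem}\label{thm:div}
Let $\Omega\subset\R^d$ be a bounded connected open set with smooth boundary.
There is a continuous linear map
\[
\cB:\Big\{e\in C^\infty(\bar\Omega):\int_\Omega e=0\Big\}\to C^\infty(\bar\Omega;\R^d)
\]
such that $\dv\cB e=e$ in $\Omega$ and $\cB e=0$ on $\partial\Omega$.
\end{theorem}

The next fact is familiar from the theory of exponential families.

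\begin{lemma}\label{lem:bary}
Let $P=\operatorname{conv}\{M_1,\dots,M_n\}$ have nonempty interior in a Euclidean space.
There are smooth positive functions $\theta_j$ on $\operatorname{int}P$ with $\sum_j\theta_j(M)=1$ and $\sum_j\theta_j(M)M_j=M$.
\end{lemma}

\begin{proof}
For $M\in\operatorname{int}P$, the function $Y\mapsto\log\sum_je^{\langle Y,M_j-M\rangle}$ is coercive and has a positive definite Hessian.
Its minimizer $Y(M)$ is smooth by the implicit function theorem.
Take $\theta_j$ proportional to $e^{\langle Y(M),M_j\rangle}$.
\end{proof}

\section{Regularity Conditions on $(f_x)$}

\begin{assumption}\label{ass:reg}\mbox{}
\begin{enumerate}
\item $\Omega$ is a nonempty convex open set with smooth boundary, and $\bar\Omega\subset\Delta$.
\item Each $f_x$ is a probability density that vanishes outside $\bar\Omega$.
\item The map $(w,x)\mapsto f_x(w)$ is smooth and strictly positive on $\bar\Omega\times\cX$.
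\end{enumerate}
\end{assumption}

When the budget is fixed, $\cX$ is replaced by an open set of values of $z$.

\section{Omitted Proofs}\label{app:proofs}

\begin{proof}[Proof of Lemma \ref{lem:flux}]
Write $\dot f_k\coloneqq\partial_{x_k}f_x|_{x_0}$, so that $\int\dot f_k=0$.
Consider the space of integrable $\R^{d\times J}$-valued functions on $\Omega$ with the norm $\int N(M(w))f(w)\,dw$.
On the subspace of gradients $\nabla\varphi$, the functional
\[
\nabla\varphi\mapsto\sum_k\int\varphi_k\dot f_k
\]
is well defined, because $\Omega$ is connected and $\int\dot f_k=0$.
By (\ref{eq:C}), its norm is at most $\kappa$.
The unit ball of the norm dual to $N$ is $\cK$.
By the Hahn--Banach theorem and $L^1$--$L^\infty$ duality, there is a measurable matrix field $F^0$ with $F^0(w)\in\kappa f(w)\cK$ on $\Omega$, whose columns satisfy
\begin{equation}\label{eq:weak}
\int_\Omega\nabla\phi\cdot F^0_k=\int_\Omega\phi\,\dot f_k\qquad\text{for all }\phi\in C^\infty(\R^d).
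\end{equation}
The smooth field $E$ with columns $E_k\coloneqq-\cB\dot f_k$ also satisfies (\ref{eq:weak}), and it vanishes on $\partial\Omega$.
Extend $F^0$ and $E$ by zero.
Then $E$ is Lipschitz on $\R^d$, and the columns of $D\coloneqq F^0-E$ are divergence-free distributions on $\R^d$.

We now smooth $D$.
Fix $w^\circ\in\Omega$, let $\eta_\varepsilon$ be a smooth probability density supported in the ball of radius $\varepsilon^2$, and set
\[
D^\varepsilon(w)\coloneqq\int D\Big(w^\circ+\frac{w-v-w^\circ}{1-\varepsilon}\Big)\eta_\varepsilon(v)\,dv .
\]
The columns of $D^\varepsilon$ are smooth and divergence-free.
By convexity, the set $w^\circ+(1-\varepsilon)(\bar\Omega-w^\circ)$ is at distance at least $\varepsilon\operatorname{dist}(w^\circ,\partial\Omega)$ from $\partial\Omega$.
Hence $D^\varepsilon$ has compact support in $\Omega$ for small $\varepsilon$.

For $w\in\bar\Omega$, the matrix $E(w)+D^\varepsilon(w)$ is an average of the matrices
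\[
F^0(\tilde w)+\big(E(w)-E(\tilde w)\big)
\]
over points $\tilde w$ with $|\tilde w-w|\le C\varepsilon$.
The first term belongs to $\kappa(f(w)+C\varepsilon)\cK$, also when $\tilde w\notin\Omega$.
The second term is $O(\varepsilon)$.
Recall that $\cK$ is convex with $0$ in its interior, and that $f$ is bounded away from zero.
So for any $\kappa_1\in(\kappa,1)$ and small enough $\varepsilon$, we have $E+D^\varepsilon\in\kappa_1f\cK$ on $\bar\Omega$.
The map
\[
\Phi(\cdot,x)\coloneqq-\cB(f_x-f)+D^\varepsilon\,(x-x_0)
\]
is smooth, has the first two properties, and satisfies $F=E+D^\varepsilon$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:split}]
Fix $\kappa_1<\kappa_2<\kappa_3<1$.
Choose finitely many unit vectors $u_j$ and points $a_j\in A$ such that $P\coloneqq\operatorname{conv}\{u_ja_j'\}$ contains $(\kappa_1/\kappa_2)\cK$ in its interior.
Apply Lemma \ref{lem:bary} to $F/(\kappa_2f)$.
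This gives smooth positive functions $\theta_j$ on $\bar\Omega$ with sum $1$ and
\[
F=\kappa_2f\sum_j\theta_j\,u_ja_j' .
\]
Choose a closed ball in $A$, with center $a^\circ$ and radius $\rho>0$, and put
\[
m^\circ\coloneqq\frac{(1-\kappa_3)f}{2d},\qquad c\coloneqq\frac12\min_{\bar\Omega}m^\circ .
\]
Since $F$ vanishes on $\partial\Omega$, there is $\chi\in C_c^\infty(\Omega)$ with values in $[0,1]$ such that every row of $(1-\chi)F$ has length at most $\rho c/2$.

\emph{Main groups.}
For each $j$, take the direction $u_j$ and
\[
m_j\coloneqq\kappa_3f\theta_j,\qquad G_j\coloneqq\kappa_2\chi f\theta_j\;a_j\cdot(x-x_0).
\]
For $x$ near $x_0$ we have $m_{j,x}\ge\kappa_2f\theta_j>0$ on $\bar\Omega$.
Then $\nabla_xG_j/m_{j,x}$ lies on the segment from $0$ to $a_j$, and hence in $A$.
Together these groups have initial density $\kappa_3f$ and carry the flux $\sum_ju_jG_j=\chi F\,(x-x_0)$.

\emph{Correcting groups.}
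The remaining flux is $H\coloneqq\Phi-\chi F\,(x-x_0)$.
It is smooth, it vanishes when $w\in\partial\Omega$ or $x=x_0$, and $D_xH(\cdot,x_0)=(1-\chi)F$.
Let $\delta$ be a smooth function on $\bar\Omega$ that is comparable to the distance to $\partial\Omega$.
There is a constant $C_0>0$ such that, for $x$ near $x_0$, each component of $H$ satisfies
\[
|\nabla_xH_i|\le\min(\rho c,\,C_0\delta).
\]
Set $\psi\coloneqq c\tanh\big(C_0\delta/(\rho c)\big)$.
Since $\tanh s\ge\frac12\min(1,s)$ for $s\ge0$, we have
\begin{equation}\label{eq:psi}
\tfrac12|\nabla_xH_i|\le\rho\psi,\qquad 0\le\psi\le c,\qquad\psi=0\text{ on }\partial\Omega .
\end{equation}
For $i=1,\dots,d$ and each sign, take the direction $\pm e_i$, the initial density $m^\circ$, and
\[
G_{i\pm}\coloneqq\psi\;a^\circ\cdot(x-x_0)\pm\tfrac12H_i .
\]
By (\ref{eq:psi}), $\nabla_xG_{i\pm}\in\psi A$.
For $x$ near $x_0$, the density of this group is at least $m^\circ/2\ge c\ge\psi$, and it is positive.
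Since $A$ is convex and contains $0$, the ratio of $\nabla_xG_{i\pm}$ to the density lies in $A$.
The terms in $a^\circ$ cancel between the two signs.
So these $2d$ groups have initial density $(1-\kappa_3)f$ and carry the flux $H$.

Altogether the groups have initial density $f$ and carry the flux $\Phi$.
Their densities at $x$ therefore sum to $f-\dv_w\Phi=f_x$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:lines}]
Draw $\omega$ with density $m/\int m$.
The line through $\omega$ in direction $u$ meets $\Omega$ in an open segment.
Its endpoints $\beta$ and $\alpha=\beta+lu$, with $l>0$, belong to $\partial\Omega\subset\Delta$.
Write $\omega=\beta+s_0u$ and $M(s)\coloneqq\int_0^sm(\beta+tu)\,dt$.
Since $G$ vanishes at $\beta$,
\[
\int_0^sm_x(\beta+tu)\,dt=M(s)-G(\beta+su,x).
\]
Since $G$ also vanishes at $\alpha$, this expression increases strictly from $0$ to $M(l)$ as $s$ goes from $0$ to $l$.
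Define $s(x)\in(0,l)$ by
\[
M(s(x))-G(\beta+s(x)u,x)=M(s_0).
\]
By the implicit function theorem, $s$ is smooth and $\nabla_xs=\nabla_xG/m_x$.

Given the line, $M(s_0)$ is uniform on $(0,M(l))$.
Hence $s(x)$ has conditional density $m_x(\beta+su)/M(l)$.
The line has density $M(l)/\int m$ with respect to Lebesgue measure on $u^\perp$.
By Fubini's theorem, $\beta+s(x)u$ has density $m_x/\int m$.
This point is the share vector of the Cobb--Douglas couple with tastes $\alpha,\beta$ and weight $\lambda(x)=s(x)/l$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:select}]
For each $t$, some $\ell_i(t)$ is at least $1/n$.
Conditioning on the other points shows that $\Gamma(t)$ has a density bounded by $n^d\max_i\sup g_i$.
So if $T$ is uniform on $(0,1)$ and independent of $\omega$, then $\Gamma(T)$ has a bounded density $h$ on $\Omega$.

Let $b_i$ be a smooth probability density supported in $I_i$, and put
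\[
k_x(t)\coloneqq\varepsilon+(1-\varepsilon)\sum_i\pi_i(x,\omega)\,b_i(t).
\]
Given $\omega$, this is a positive probability density on $[0,1]$ that is smooth in $(t,x)$.
Define $\lambda(x)$ by $\int_0^{\lambda(x)}k_x=T$.
Then $\lambda$ is smooth, and $\lambda(x)$ has conditional density $k_x$.
Since $\Gamma=\omega_i$ on $I_i$, the stated formula follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:utility}]
Let $\xi\in\R^{2(d+1)}_{+}$ list the expenditures $p_iq_i^m$, with $p_0=1$.
Let $y_m$ be the expenditure of member $m$, and write $Y\coloneqq y_1+y_2$ and $t\coloneqq y_1/Y$.
Define
\[
\sigma(t)\coloneqq\big(t\hat\Gamma(t),\,(1-t)\hat\Gamma(t)\big),\qquad
R(\xi)\coloneqq\frac{\xi}{Y}-\sigma(t),
\]
and
\[
U^m\coloneqq\log Y+\log y_m-\varepsilon|R|^2 .
\]
Below, $C$ depends only on $d$ and the $C^2$ norm of $\Gamma$.
Each partial derivative of $U^m$ in $\xi$ is at least $(1-C\varepsilon)/Y$.
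So $U^m$ is strictly increasing for small $\varepsilon$.

For concavity, let dots denote derivatives along a line in direction $v\neq0$, and put $b\coloneqq(|\dot y_1|+|\dot y_2|)/Y$.
We have $\dot t=(\dot y_1-t\dot Y)/Y$ and $\ddot t=-2\dot t\dot Y/Y$, and
\[
\dot R=\frac vY-\frac{\xi\dot Y}{Y^2}-\sigma'\dot t,\qquad
\ddot R=-\frac{2v\dot Y}{Y^2}+\frac{2\xi\dot Y^2}{Y^3}-\sigma''\dot t^2-\sigma'\ddot t .
\]
Thus $|v|/Y\le|\dot R|+Cb$ and $|\ddot R|\le Cb(|\dot R|+b)$.
Since $R$ is bounded, the second derivative of $|R|^2$ is
\[
2|\dot R|^2+2R\cdot\ddot R\ \ge\ |\dot R|^2-Cb^2 .
\]
The second derivative of $\log Y+\log y_m$ is at most $-(\dot Y^2+\dot y_m^2)/Y^2\le-b^2/5$.
Therefore
\[
\ddot U^m\le-(1/5-C\varepsilon)b^2-\varepsilon|\dot R|^2 .
\]
For small $\varepsilon$ this is negative, because $b$ and $\dot R$ cannot both vanish when $v\ne0$.

Finally,
\[
\lambda U^1+(1-\lambda)U^2=2\log Y+\lambda\log t+(1-\lambda)\log(1-t)-\varepsilon|R|^2 .
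\]
On the budget set, the unique maximizer has $Q=0$, $Y=y$, $t=\lambda$ and $R=0$.
That is, $\xi=y\sigma(\lambda)$, and the household's shares are $\Gamma(\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bounds}]
(i) For an $A$-bounded household, $D_zw=ua'$ with $|u|\le1$ and $a\in A$.
These matrices are uniformly bounded, so we may differentiate under the expectation:
\[
\sum_k\frac{\partial}{\partial z_k}\E[\varphi_k(w)]
=\E\Big[u\cdot\sum_ka_k\nabla\varphi_k(w)\Big]
\le\E\big[N(\nabla\varphi(w))\big].
\]
This is (C$_1$).

(ii) Take the groups of Lemma \ref{lem:split}.
Choose group $j$ with probability $\int m_j$, and draw a couple from the population that Lemma \ref{lem:lines} assigns to it.
The shares at $x$ have density $\sum_jm_{j,x}=f_x$.
Since $|\partial_\lambda\gamma|=|\alpha-\beta|$, every couple is $A$-bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
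(i) Use the full vector $x\in\R^J$, where $J=d+1+K$, as the parameter.
Let $A$ be a product of intervals $[0,L]$ or $[-L,0]$, with the given signs in the coordinates $z$.
Then $N(\nabla\varphi)\ge L\max_k|\nabla\varphi_k|$.
By Theorem \ref{thm:div},
\[
\sum_k\int\varphi_k\dot f_k=-\sum_k\int\nabla\varphi_k\cdot\cB\dot f_k\le C\int\max_k|\nabla\varphi_k|\,f,
\]
where $C$ does not depend on $\varphi$ or $L$.
So (C$_{1/2}$) holds when $L\ge2C$.
Lemmas \ref{lem:flux}--\ref{lem:lines} now give Cobb--Douglas couples that generate the family near $x_0$ and satisfy $|\alpha-\beta|\nabla_x\lambda\in A$.
This inclusion gives the required signs.

(ii) Let $S'\subset\cX$ be a compact neighborhood of $S$, and let $c>0$ be the minimum of $f_x(w)$ on $\bar\Omega\times S'$.
Partition $\Omega$ into measurable cells $C_1,\dots,C_n$ with $0<|C_i|\le|\Omega|/2$.
Take the cells so small that $\osc_{C_i}f_x\le c/8$ for all $i$ and all $x\in S'$.
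Let the points $\omega_i$ be independent and uniform on the cells, and let $h$ be given by Lemma \ref{lem:select}.
Define the probability density
\begin{equation}\label{eq:tilde}
\tilde f_x\coloneqq\frac{f_x-\varepsilon h}{1-\varepsilon}.
\end{equation}
Since $h$ is bounded, for small $\varepsilon$ we have $\tilde f_x\ge3c/4$ and $\osc_{C_i}\tilde f_x\le c/4$.
Put $v_i\coloneqq|C_i|\tilde f_x(\omega_i)$ and
\[
\pi_i\coloneqq v_i-|C_i|\sum_{j\ne i}\frac{v_j-\E v_j}{|\Omega|-|C_j|}.
\]
These functions are smooth in $x$, and they have three properties.
\begin{itemize}
\item They sum to $\sum_j\E v_j=\int\tilde f_x=1$.
\item They are positive.
Indeed $|v_j-\E v_j|\le c|C_j|/4$, so the sum over $j\ne i$ is at most $c/2$ in absolute value, and $\pi_i\ge c|C_i|/4$.
\item By independence, $\E[\pi_i\mid\omega_i]=v_i$.
\end{itemize}
By Lemma \ref{lem:select}, $\Gamma(\lambda(x))$ has density $\varepsilon h+(1-\varepsilon)\tilde f_x=f_x$.
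Lemma \ref{lem:utility} supplies utility functions for each realization of $\Gamma$.
The curves are uniformly bounded in $C^2$, so one penalty coefficient serves for all of them.
The utility functions then depend measurably on $\omega$.

(iii) Let $n=2$, and let $\omega_1,\omega_2$ be independent with density $g$.
Define $\tilde f_x$ by (\ref{eq:tilde}) and put $r_x\coloneqq\tilde f_x/g$.
Since $h/g$ is bounded, for small $\varepsilon$ we have $\osc r_x<1$ for all $x\in S$.
Hence
\[
\pi_1\coloneqq\frac{1+r_x(\omega_1)-r_x(\omega_2)}2,\qquad\pi_2\coloneqq1-\pi_1
\]
are positive.
Since $\int r_xg=1$, we have $\E[\pi_i\mid\omega_i]=r_x(\omega_i)/2$.
By Lemma \ref{lem:select}, $\Gamma(\lambda(x))$ has density $\varepsilon h+(1-\varepsilon)r_xg=f_x$.

Because $\bar\Omega$ is a compact subset of $\Delta$, there is a constant $\tau>0$ such that
\[
\alpha\coloneqq\omega_1+\tau(\omega_1-\omega_2),\qquad\beta\coloneqq\omega_2+\tau(\omega_2-\omega_1)
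\]
always belong to $\Delta$.
The Cobb--Douglas couple with these tastes and the smooth weight
\[
\frac{\tau+\ell_1(\lambda(x))}{1+2\tau}\in(0,1)
\]
has shares $\omega_2+\ell_1(\lambda(x))(\omega_1-\omega_2)=\Gamma(\lambda(x))$.
\end{proof}

\end{document}
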